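# A short proof of the source algebra description of cohomological Mackey functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linckelmann described the cohomological Mackey functors of a block as modules over an endomorphism algebra built from its source algebra. We prove this from the definitions, with no vertices, sources or pointed groups, and without assuming that a block is Morita equivalent to its source algebra. The proof uses one conjugacy class, one pair of comaximal ideals and one averaging formula. We also shorten the proof of Linckelmann's theorem on two-sided tilting complexes, and recover the other results of his paper on Mackey functors.

## 1. Introduction

Let $\mathcal O$ be a complete local principal ideal domain with residue field $k$ of characteristic $p$. We allow $\mathcal O=k$ and make no splitting assumption. Modules are finitely generated, and $\operatorname{add}U$ denotes the category of direct summands of finite direct sums of copies of $U$.

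Let $G$ be a finite group, $b$ a primitive idempotent of $Z(\mathcal OG)$, and $B=\mathcal OGb$. Put
$$T=\bigoplus_{H\le G}b\,\mathcal O[G/H],\qquad \Lambda=\operatorname{End}_B(T).$$
Yoshida's theorem [Y, 4.3] identifies cohomological Mackey functors for $G$ with right modules over $\operatorname{End}_{\mathcal OG}(\bigoplus_H\mathcal O[G/H])$. Evaluation at $H$ corresponds to multiplication by the projection onto $\mathcal O[G/H]$. As in [L2], the part belonging to $b$ is
$$\operatorname{coMack}(G,b)=\operatorname{mod}(\Lambda^{\rm op}).$$

We use the definitions of [L2]. A *defect group* is a maximal $p$-subgroup $P$ such that $\mathcal OP$ is a summand of $B$ as an $\mathcal OP$-$\mathcal OP$-bimodule. A *source idempotent* is a primitive idempotent $i$ of the fixed point algebra $B^P$ such that $\mathcal OP$ is a bimodule summand of $A=iBi$. The algebra $A$, with its subgroup of units $Pi$, is a *source algebra*. Put
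$$N=\bigoplus_{Q\le P}A\otimes_{\mathcal OQ}\mathcal O,\qquad E=\operatorname{End}_A(N).$$

The main theorem is the following.

**Theorem A** ([L2, Theorem 1.1]). *There is an equivalence $\operatorname{coMack}(G,b)\cong\operatorname{mod}(E^{\rm op})$. In particular, blocks with isomorphic source algebras have equivalent categories of cohomological Mackey functors.*

For its derived companion, let $b'$ be a block of $\mathcal OG'$ with the same defect group $P$, and define $A',N',E'$ accordingly. Write $*$ for the $\mathcal O$-dual. A *splendid Rickard complex* is a bounded complex $X$ of $A$-$A'$-bimodules with terms in $\operatorname{add}(\bigoplus_{Q\le P}A\otimes_{\mathcal OQ}A')$, admitting bimodule homotopy equivalences $X\otimes_{A'}X^*\simeq A$ and $X^*\otimes_AX\simeq A'$.

**Theorem B** ([L2, Theorem 1.2]). *Let $X$ be a splendid Rickard complex. Then*
$$Y=\operatorname{Hom}_A(X\otimes_{A'}N',N),\qquad Y'=\operatorname{Hom}_{A'}(X^*\otimes_AN,N')$$
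*are complexes of $E$-$E'$-bimodules and $E'$-$E$-bimodules whose terms are finitely generated projective on each side. There are bimodule homotopy equivalences $Y\otimes_{E'}Y'\simeq E$ and $Y'\otimes_EY\simeq E'$. In particular, $\operatorname{coMack}(G,b)$ and $\operatorname{coMack}(G',b')$ are derived equivalent.*

### Previous work

The last assertions of both theorems are due to Rognerud [R, Proposition 4.5, Theorem 5.8]. The description by $E$ and the complexes $Y,Y'$ are due to Linckelmann [L2]. Partial converses are proved in [LR], which quotes Theorem A from [L2].

The proof in [L2] is the only earlier proof of Theorem A that I know. It rests on two theorems of block theory:

1. Puig's Morita equivalence between $B$ and $A$ ([P, 3.5]; [L3, Theorem 6.4.6]).
2. Linckelmann's theorem that every indecomposable $B$-module has a vertex $Q\le P$ and a source $V$ such that the module is a summand of $Bi\otimes_{\mathcal OQ}V$ ([L1, §6]; [L3, Theorem 6.4.10]).

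One could instead quote the fact that $B$ is a bimodule summand of $Bi\otimes_{\mathcal OP}iB$ [L3, §6.4], but that fact contains the whole difficulty. Its standard derivation goes through the defect theory of pointed groups, using Rosenberg's lemma, the Mackey formula and conjugacy of primitive idempotents. See [Th, §18], and [KL, §2] for a recent summary of these results.

### What is new

The contribution is the proof, which uses none of the results just listed.

* We show directly that $E=\varepsilon\Lambda\varepsilon$ for an explicit idempotent $\varepsilon$ with $\Lambda\varepsilon\Lambda=\Lambda$. No module is decomposed into indecomposables, and $i$ need not be primitive.
* The only block-theoretic input is a trace identity, Proposition 2. Its statement is Puig's [P]. We give a three-step proof from the definitions, which replaces the theory of pointed groups.
* The homotopy equivalences in Theorem B come from a single composition map. This replaces the two adjunctions of complexes in [L2]. We also avoid the analysis of the indecomposable bimodule summands of a source algebra.

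The individual tools are classical: Brauer's homomorphism and defect classes, the Chinese remainder argument familiar from Clifford theory, and Gaschütz–Higman averaging.

Besides Sylow's theorem, the proof of Theorem A uses only the following general facts.

* **(F1)** The intersection of the maximal two-sided ideals of a finite-dimensional algebra is nilpotent.
* **(F2)** The ring $Z(B)$ is local, and its nonunits are nilpotent modulo $J(\mathcal O)$. This holds for every nonzero commutative module-finite $\mathcal O$-algebra with no nontrivial idempotent.
* **(F3)** For a $p$-group $D$, an element of $\mathcal OD$ is a unit if its image under the augmentation $\sigma:\mathcal OD\to k$ is nonzero.
* **(F4)** If $\varepsilon\in\Lambda$ is an idempotent with $\Lambda\varepsilon\Lambda=\Lambda$, then $M\mapsto M\varepsilon$ is an equivalence from right $\Lambda$-modules to right $\varepsilon\Lambda\varepsilon$-modules.

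## 2. The Brauer map

This section is standard. We include the proofs so that the argument is complete from the definitions above.

Write $x_g$ for the coefficient of $g$ in $x\in\mathcal OG$, and $\bar x_g$ for its image in $k$. For a $p$-subgroup $D$ define
$$\operatorname{Br}_D(x)=\sum_{g\in C_G(D)}\bar x_g\,g\ \in kC_G(D).$$

We repeatedly use *orbit counting*: in characteristic $p$, the sum of a $D$-invariant function over a finite $D$-set equals its sum over the fixed points. Apply this to $(xy)_c=\sum_g x_gy_{g^{-1}c}$, where $x,y\in(\mathcal OG)^D$ and $c\in C_G(D)$. It shows that $\operatorname{Br}_D$ restricts to a ring homomorphism $(\mathcal OG)^D\to kC_G(D)$, which is clearly surjective.

Put $R=(\mathcal OG)^P$ and
$$\operatorname{Tr}:R\to Z(\mathcal OG),\qquad \operatorname{Tr}(x)=\sum_{gP\in G/P}gxg^{-1}.$$
The function $gP\mapsto\operatorname{Br}_P(gxg^{-1})$ is $P$-invariant, so orbit counting gives
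$$\operatorname{Tr}(x)\equiv\sum_{nP\in N_G(P)/P}nxn^{-1}\pmod{R\cap\ker\operatorname{Br}_P}.\tag{1}$$

**Lemma 1.** *Let $D$ be a $p$-subgroup and $e\in(\mathcal OG)^D$ an idempotent. Then $\mathcal OD$ is a bimodule summand of $e\mathcal OGe$ if and only if $\operatorname{Br}_D(e)\ne0$.*

*Proof.* Suppose it is a summand. Since $e\mathcal OGe$ is a summand of $\mathcal OG$, there are $a\in(e\mathcal OGe)^D$ and a bimodule map $\rho:\mathcal OG\to\mathcal OD$ with $\rho(a)=1$. The form $\sigma\rho$ is invariant under $D$-conjugation, so orbit counting gives
$$1=\sigma\rho(a)=\sum_{g\in C_G(D)}\bar a_g\,\sigma\rho(g).$$
Thus $\operatorname{Br}_D(a)\neq0$. As $a=ea$, also $\operatorname{Br}_D(e)\ne0$.

Conversely, suppose $\operatorname{Br}_D(e)\ne0$. The map $kC_G(D)\to k[C_G(D)/Z(D)]$ has nilpotent kernel. So the image of the idempotent $\operatorname{Br}_D(e)$ has a nonzero coefficient at some coset $cZ(D)$. Since $c$ centralises $D$, the formula $\rho(y)=\sum_{d\in D}y_{cd}\,d$ defines a bimodule map $\mathcal OG\to\mathcal OD$. Orbit counting gives
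$$\sigma\rho(e)=\sum_{d\in Z(D)}\bar e_{cd}\ne0.$$
By (F3), $\rho(e)$ is a unit. Hence the composite $\mathcal OD\to e\mathcal OGe\to\mathcal OD$, given by $y\mapsto\rho(ye)=y\rho(e)$, is an isomorphism. ∎

Thus $P$ is maximal among the $p$-subgroups with $\operatorname{Br}_P(b)\ne0$, and $\operatorname{Br}_P(i)\ne0$.

## 3. Proof of Theorem A

**Proposition 2.** *We have $b\in\operatorname{Tr}(RiR)$, where $RiR$ is the ideal of $R$ generated by $i$.*

*Proof.* By (F1), some maximal two-sided ideal of $kC_G(P)$ does not contain the nonzero idempotent $\operatorname{Br}_P(i)$. Its preimage $\mathfrak m$ is a maximal ideal of $R$. We have $i\notin\mathfrak m$, and $b\notin\mathfrak m$ because $i=bi$.

*Step 1: some trace lies outside $\mathfrak m$.* Write $b=\sum_Ka_KK^+$ as a combination of conjugacy class sums. Some term $a_KK^+$ lies outside $\mathfrak m$, and so has nonzero image under $\operatorname{Br}_P$. Thus $a_K$ is a unit and $K$ contains an element $c\in C_G(P)$. Let $D$ be a Sylow $p$-subgroup of $C_G(c)$ containing $P$. The coefficient of $c$ shows that $\operatorname{Br}_D(b)\ne0$, so $D=P$ by maximality. Therefore
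$$\operatorname{Tr}(c)=|C_G(c):P|\,K^+\notin\mathfrak m.$$

*Step 2: some element of $\operatorname{Tr}(RiR)$ lies outside $\mathfrak m$.* With $n$ running over $N_G(P)$, put
$$I=\sum_n n(RiR)n^{-1},\qquad L=\bigcap_n n\mathfrak mn^{-1}.$$
For each $n$ we have $I+n\mathfrak mn^{-1}=R$. Multiplying these equations gives $I+L=R$. Write $c=x+z$ with $x\in I$ and $z\in L$. By (1), $\operatorname{Tr}(z)\in\mathfrak m$, so $u=\operatorname{Tr}(x)\notin\mathfrak m$. Since $\operatorname{Tr}(nyn^{-1})=\operatorname{Tr}(y)$ for $y\in R$, we have $u\in\operatorname{Tr}(I)=\operatorname{Tr}(RiR)$.

*Step 3: this element is a unit.* The set $\operatorname{Tr}(RiR)$ is an ideal of $Z(B)$. The image of $u$ in the simple $k$-algebra $R/\mathfrak m$ is central and nonzero, hence invertible. So $u$ is not nilpotent modulo $J(\mathcal O)$. By (F2) it is a unit of $Z(B)$, and the ideal contains $b$. ∎

*Proof of Theorem A.* Put
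$$T_0=Bi\otimes_AN=\bigoplus_{Q\le P}Bi\otimes_{\mathcal OQ}\mathcal O.$$
As $i$ commutes with $P$, right multiplication by $i$ is an idempotent endomorphism of $b\,\mathcal O[G/Q]=B\otimes_{\mathcal OQ}\mathcal O$ for each $Q\le P$. Let $\varepsilon\in\Lambda$ act in this way on these summands of $T$, and as zero on the others. Its image is $T_0$. Since $iT_0=N$, the tensor–Hom adjunction shows that $\varphi\mapsto1\otimes\varphi$ is an algebra isomorphism
$$E\cong\operatorname{End}_B(T_0)=\varepsilon\Lambda\varepsilon.$$

By Proposition 2, write $b=\sum_j\operatorname{Tr}(x_jiy_j)$ with $x_j,y_j\in R$. For any $B$-module $U$, define
$$s:U\to Bi\otimes_{\mathcal OP}U,\qquad s(v)=\sum_j\sum_{gP\in G/P}gx_ji\otimes y_jg^{-1}v.\tag{2}$$
Each term depends only on the coset $gP$, because $x_j$, $i$ and $y_j$ commute with $P$. Hence $s$ is $G$-equivariant. Following $s$ by multiplication sends $v$ to $bv=v$. So $U$ is a summand of $Bi\otimes_{\mathcal OP}U$.

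Take $U=T$. As an $\mathcal OP$-module, $T$ is a summand of a permutation module, that is, of a direct sum of modules $\mathcal O[P/Q]$. Since
$$Bi\otimes_{\mathcal OP}\mathcal O[P/Q]=Bi\otimes_{\mathcal OQ}\mathcal O,$$
we obtain $T\in\operatorname{add}T_0$. In other words, $\mathrm{id}_T\in\Lambda\varepsilon\Lambda$. By (F4), the required equivalence is $M\mapsto M\varepsilon$.

The last assertion follows because $E$ depends only on the pair $(A,Pi)$. ∎

## 4. Proof of Theorem B

We use one standard duality. Let $C$ be a symmetric $\mathcal O$-algebra, and $W$ a $C$-$C'$-bimodule that is projective over $C$. Then $\operatorname{Hom}_C(W,C)\cong\operatorname{Hom}_C(W,C^*)\cong W^*$, so
$$\operatorname{Hom}_C(W,-)\cong W^*\otimes_C-.\tag{3}$$
The algebras $A$ and $A'$ are corners of group algebras. They are therefore symmetric, and projective on either side over $\mathcal OQ$ for $Q\le P$. Hence each $X_r$ is projective on either side, and
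$$(A\otimes_{\mathcal OQ}A')^*\cong\operatorname{Hom}_{\mathcal OQ}(A',A^*)\cong A'\otimes_{\mathcal OQ}A.$$
So the hypotheses are symmetric in $X$ and $X^*$. It suffices to treat $Y$ and $Y\otimes_{E'}Y'$.

**Projectivity.** As an $\mathcal OP$-module, $N'$ is a summand of the permutation module $\bigoplus_{S\le P}\mathcal O[G'/S]$. Decomposing the permutation basis into $Q$-orbits gives $A\otimes_{\mathcal OQ}N'\in\operatorname{add}N$. Consequently, and by symmetry,
$$X_r\otimes_{A'}N'\in\operatorname{add}N,\qquad (X_r)^*\otimes_AN\in\operatorname{add}N'.\tag{4}$$
The algebras $E$ and $E'$ act on $Y$ by composition and precomposition. Adjunction and (3) give
$$Y_{-r}=\operatorname{Hom}_A(X_r\otimes_{A'}N',N)\cong\operatorname{Hom}_{A'}(N',(X_r)^*\otimes_AN).$$
By (4), the first expression is finitely generated projective over $E$, and the second is finitely generated projective over $E'$.

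**Invertibility.** For a bounded complex $V$ with terms in $\operatorname{add}N'$, consider
$$\mu:Y\otimes_{E'}\operatorname{Hom}_{A'}(V,N')\longrightarrow\operatorname{Hom}_A(X\otimes_{A'}V,N),\qquad f\otimes h\mapsto f\circ(1\otimes h).$$
We use the usual signs: $\partial h=dh-(-1)^{|h|}hd$ and $(1\otimes h)(x\otimes v)=(-1)^{|h||x|}x\otimes h(v)$. Then $\partial(1\otimes h)=1\otimes\partial h$, so $\mu$ is a chain map by the Leibniz rule for composition.

The map $\mu$ is natural and additive in $V$. It is bijective when $V$ is $N'$ placed in a single degree, since $\operatorname{Hom}_{A'}(N',N')=E'$. Bijectivity does not involve the differentials, so $\mu$ is always an isomorphism.

Take $V=X^*\otimes_AN$. By naturality $\mu$ is a map of $E$-$E$-bimodule complexes, and we obtain
$$Y\otimes_{E'}Y'\cong\operatorname{Hom}_A(X\otimes_{A'}X^*\otimes_AN,N)\simeq\operatorname{Hom}_A(N,N)=E.$$
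The homotopy equivalence is the image of $X\otimes_{A'}X^*\simeq A$ under the additive functor $\operatorname{Hom}_A(-\otimes_AN,N)$ from $A$-$A$-bimodules to $E$-$E$-bimodules.

Finally, $Y$ and $Y'$ are bounded with terms projective on each side. Tensoring with them therefore preserves quasi-isomorphisms, and gives inverse derived equivalences between $E^{\rm op}$ and $E'^{\rm op}$. Theorem A completes the proof. ∎

## 5. The remaining results on Mackey functors

We recover [L2, 1.3–1.6]. Nothing in this section is needed for Theorems A and B.

Let $\operatorname{coMack}_0(G,b)$ consist of the functors in $\operatorname{coMack}(G,b)$ that vanish at the trivial subgroup. Underlining denotes the quotient by maps factoring through relatively $\mathcal O$-projective modules. Let $\tau\in E$ be the projection of $N$ onto its summand $A$.

**Corollary 3.** *We have $\operatorname{coMack}_0(G,b)\cong\operatorname{mod}(\underline{\operatorname{End}}_A(N)^{\rm op})$. The idempotent recollement of $(E,\tau)$ has terms $\operatorname{coMack}_0(G,b)$, $\operatorname{coMack}(G,b)$ and $\operatorname{mod}B$.*

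*Proof.* A map from a relatively $\mathcal O$-projective module to $N$ lifts along $A\otimes_{\mathcal O}N\to N$. The $A$-module $A\otimes_{\mathcal O}N$ is free, since $N$ is $\mathcal O$-free. Hence $\underline{\operatorname{End}}_A(N)=E/E\tau E$.

Likewise $\underline{\operatorname{End}}_B(T)=\Lambda/\Lambda e\Lambda$, where $e$ projects $T$ onto its summand $B$. Evaluation at the trivial subgroup is $M\mapsto Me$, so
$$\operatorname{coMack}_0(G,b)=\operatorname{mod}(\underline{\operatorname{End}}_B(T)^{\rm op}).\tag{5}$$

Proposition 2 gives $BiB=B$, so $\operatorname{add}Bi=\operatorname{add}B$. Viewed in $\Lambda$, the idempotent $\tau$ projects onto $Bi$. Hence $\Lambda\tau\Lambda=\Lambda e\Lambda$, and $Me=0$ if and only if $(M\varepsilon)\tau=0$. This proves the first assertion.

The idempotent recollement consists of the categories of right modules over $E/E\tau E$, $E$ and $\tau E\tau\cong A^{\rm op}$. The last is $\operatorname{mod}A$, which is equivalent to $\operatorname{mod}B$ because $BiB=B$. ∎

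**Corollary 4.** *Let $B'=\mathcal OG'b'$ be any block. A stable equivalence of Morita type between $B$ and $B'$, induced by a $p$-permutation bimodule $W$ and its dual, induces an equivalence $\operatorname{coMack}_0(G,b)\cong\operatorname{coMack}_0(G',b')$.*

*Proof.* Let $F=W\otimes_{B'}-$ and $F'=W^*\otimes_B-$, and let $T'$ be the analogue of $T$ for $B'$. The bimodule $W$ is a summand of $\mathcal O[\Omega]$ for a finite $(G,G')$-biset $\Omega$. For $H\le G'$, the module $W\otimes_{\mathcal OH}\mathcal O$ is then a summand of $\mathcal O[\Omega/H]$. Hence $FT'\in\operatorname{add}T$. Permutation modules are self-dual, so also $F'T\in\operatorname{add}T'$.

In the stable category, $T\cong FF'T\in\operatorname{add}FT'$. Thus $T$ and $FT'$ have the same additive closure there. It follows that $\underline{\operatorname{End}}_B(T)$ is Morita equivalent to $\underline{\operatorname{End}}_B(FT')\cong\underline{\operatorname{End}}_{B'}(T')$. Apply (5). ∎

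Unlike the proof in [L2], this needs no theorem matching the defect groups and source algebras of the two blocks.

**Corollary 5.** *If $\mathcal O=k$, then $\operatorname{coMack}(G,b)$ and $\operatorname{coMack}(kP)$ have the same finitistic dimension.*

*Proof.* Regard these categories as contravariant linear functors on $\operatorname{add}T$ and on $\operatorname{add}(\bigoplus_Qk[P/Q])$, with values in $\operatorname{mod}k$. Their projective objects are the representable functors.

The functors $\operatorname{Ind}=B\otimes_{kP}-$ and $\operatorname{Res}$ between the two additive categories are adjoint on both sides. Precomposition with either is therefore exact and preserves projectives. The identity functor is a summand of $\operatorname{Ind}\circ\operatorname{Res}$ by (2), and of $\operatorname{Res}\circ\operatorname{Ind}$ by the definition of $P$. So for $M\in\operatorname{coMack}(G,b)$,
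$$\operatorname{pd}M\le\operatorname{pd}(M\circ\operatorname{Ind}\circ\operatorname{Res})\le\operatorname{pd}(M\circ\operatorname{Ind})\le\operatorname{pd}M.$$
The same holds with the roles exchanged. Hence the same projective dimensions occur in both categories. ∎

For $P\ne1$, Tambara [Ta, Theorem A] proved that $\operatorname{coMack}(kP)$ has finitistic dimension $1+s(P)$, where $s(P)$ is the largest rank of an elementary abelian subquotient of $P$. Quoting this, as [L2] does, gives the formula of [L2, Theorem 1.6]. The condition $P\ne1$ is necessary: for $P=1$ the dimension is $0$.
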